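\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\renewcommand{\thesubsection}{\arabic{subsection}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}
\title{Torsion in the center via Moore spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kapovitch, Petrunin and Tuschmann showed that, for certain towers of fiber bundles, the fundamental group of the total space has a nilpotent subgroup with central torsion whose index is bounded in terms of the fibers.
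We give a short proof with an explicit bound.
It consists in lifting the product of a Moore space and a circle through the tower.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{}
This note gives a new proof of the following theorem of Kapovitch, Petrunin and Tuschmann \cite{KPT18}.

\begin{thm}\label{thm:main}
Consider a tower of fiber bundles
\[E=E_n\xrightarrow{F_n}E_{n-1}\xrightarrow{F_{n-1}}\dots\xrightarrow{F_1}E_0=\{pt\}\]
in which every fiber $F_k$ is a circle or a closed simply connected manifold, and every bundle is homotopically trivial over the $1$-skeleton of its base.
Then $\pi_1E$ has a nilpotent subgroup $\Gamma$ whose torsion lies in its center and whose index is bounded by a constant depending only on $F_1,\dots,F_n$.
\end{thm}

The authors of \cite{KPT18} ask for a different approach to this result.
Ours is the following.
A loop $\tau$ of order $m$ extends to the Moore space $P=\Sp^1\cup_m\DD^2$.
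To show that $\tau$ commutes with another loop, we construct not just a torus but a map $P\times\Sp^1\to E$, one level of the tower at a time.
A circle fiber gives no obstruction, because $H^1(P;\ZZ)=0$.
A simply connected fiber gives one obstruction.
Its order is bounded in terms of the fiber, so it disappears when we go around $\Sp^1$ a bounded number of times.

\section*{Motivation}

\subsection{Conjectures}
It was conjectured in \cite{KPT10} that the conclusion of Theorem~\ref{thm:main} holds for closed almost nonnegatively curved manifolds, with the index bounded in terms of the dimension.
As explained in \cite{KPT18}, towers as above model the successive blow-ups of such a manifold when all the limit spaces are smooth.
It is also shown there that this conjecture implies the one of Fukaya and Yamaguchi \cite{FY}, which predicts an abelian subgroup of bounded index under nonnegative sectional curvature.

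Wiemeler \cite{Wie} has recently proved the latter conjecture for closed manifolds with suitable torus actions, while Bru\`e, Naber and Semola \cite{BNS} have disproved its analogue for Ricci curvature.
The present note concerns only the topological theorem.

\subsection{About the earlier proof}
The only earlier proof that we know is the one in \cite{KPT18}.
It first shows, using maps of $\Sp^2\times\Sp^1$, that $\pi_1$ acts almost trivially on $\pi_2$ at each level of the tower.
A second induction, which passes to finite covers of the levels, then produces tori that bound solid tori after further finite covers.
Claim~\ref{claim:ext} below replaces both inductions.
It requires no covers of the tower, no solid tori, and no information about the action on $\pi_2$.

We keep from \cite{KPT18} the idea of killing obstructions by taking powers of loops, and two facts about a simply connected fiber $F$.
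The first is that the space of self-equivalences of $F$ has finitely generated fundamental group; in \cite{KPT18} this is deduced from \cite{DDK}.
The second is that a $2$-sphere of self-equivalences moves a point of $F$ along a torsion element of $\pi_2F$.
This is part of the Technical Lemma in \cite{KPT18} and goes back to Gottlieb \cite{Got}.
Both facts are proved below, the second by the same cup product computation as in \cite{KPT18}.
We combine them on a universal fibration; for related rational computations see \cite{KM}.
Detecting torsion by maps of Moore spaces is a standard device from the theory of homotopy groups with coefficients.

\section*{Proof of the theorem}

\subsection{Technical tools}
Call a fibration \emph{untwisted} if its pullback along every loop in the base is fiber homotopy trivial.
The bundles in Theorem~\ref{thm:main} are untwisted, and so is any pullback of an untwisted fibration.
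We write $\Tor A$ for the torsion of a group $A$, and $\Aut F$ for the space of homotopy equivalences $F\to F$, based at the identity.

We use the following classical facts.
In the first two, $\xi$ is an untwisted fibration with fiber $F$ over a connected CW complex $X$; they are the basic statements of obstruction theory \cite[Chapter VI]{Wh}.
The coefficients are constant because $\xi$ is untwisted.

\begin{itemize}
\item[(A)] If $F$ is simply connected, then the primary obstruction to a section of $\xi$ is a class $o(\xi)\in H^3(X;\pi_2F)$.
It is natural under pullbacks and fiber homotopy equivalences.

\item[(B)] Let $\dim X\le3$, and let a section be given over a subcomplex $W$.
If $F=\Sp^1$, then the only obstruction to extending it over $X$ lies in $H^2(X,W;\ZZ)$.
If $F$ is simply connected, then the only obstruction lies in $H^3(X,W;\pi_2F)$, and its image in $H^3(X;\pi_2F)$ is $o(\xi)$.

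\item[(C)] For a finite complex $F$, fibrations with fiber homotopy equivalent to $F$ over CW complexes are classified, up to fiber homotopy equivalence, by homotopy classes of maps to a connected CW complex $B\Aut F$.
The correspondence is given by pulling back a universal fibration, and $\pi_{i+1}B\Aut F\cong\pi_i\Aut F$; see \cite{St}.

\item[(D)] For a simply connected space, the Hurewicz map is bijective in degree $2$ and surjective in degree $3$.
The homotopy groups of a simply connected finite complex are finitely generated \cite{Se}.
\end{itemize}

In the next two lemmas $F$ is a closed simply connected manifold.
Only its homotopy type matters, so we treat it as a finite CW complex.

\begin{lem}\label{lem:fg}
The abelian group $\pi_1\Aut F$ is finitely generated.
\end{lem}

\begin{proof}
Build $F$ one cell at a time.
If $K\subset K'$ are subcomplexes that differ by one $j$-cell, then the restriction $\Map(K',F)\to\Map(K,F)$ is a fibration whose fiber over the inclusion is homotopy equivalent to $\Omega^jF$.
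With the inclusions as base points, we get an exact sequence
\[\pi_{j+1}F\to\pi_1\Map(K',F)\to\pi_1\Map(K,F).\]
The group on the left is finitely generated and abelian.
By induction, starting from $K=\varnothing$, the group $\pi_1\Map(F,F)=\pi_1\Aut F$ is polycyclic, hence finitely generated.
\end{proof}

We can therefore define a positive integer
\[N(F)=|\Tor\pi_1\Aut F|\cdot|\Tor\pi_2F|.\]
For the circle we set $N(\Sp^1)=1$.

\begin{lem}\label{lem:order}
If $\xi$ is an untwisted fibration with fiber $F$ over a connected CW complex, then $N(F)\cdot o(\xi)=0$.
\end{lem}

\begin{proof}
The classifying map of $\xi$ is null-homotopic on every loop, so it lifts to the universal cover $Y$ of $B\Aut F$.
By (A), it suffices to treat the pullback $\eta$ of the universal fibration to $Y$.
Consider the universal coefficient sequence
\[0\to\Ext(H_2Y,\pi_2F)\to H^3(Y;\pi_2F)\to\Hom(H_3Y,\pi_2F)\to0.\]
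The group $H_2Y\cong\pi_2Y\cong\pi_1\Aut F$ is finitely generated, so the term on the left is annihilated by $|\Tor\pi_1\Aut F|$.
It remains to show that the values of $o(\eta)$ on $H_3Y$ lie in $\Tor\pi_2F$.

By (D), each class in $H_3Y$ is represented by a map $\Sp^3\to Y$.
Pull $\eta$ back to $\Sp^3$ and trivialize it, up to fiber homotopy, over the two hemispheres.
We obtain a clutching map $c\colon\Sp^2\times F\to F$, which we may take to be the identity on $\{pt\}\times F$.
A constant section over one hemisphere is seen from the other as $c(\,\cdot\,,x)\colon\Sp^2\to F$ for some $x\in F$.
Up to sign, the value of $o(\eta)$ is therefore the class $\beta\in\pi_2F=H_2F$ of this map.

Let $u\in H^2(\Sp^2;\QQ)$ be the orientation class.
For any $\theta\in H^2(F;\QQ)$ we have
\[c^*\theta=1\times\theta+\langle\theta,\beta\rangle\cdot u\times1.\]
Since $F$ is finite-dimensional, there is a least $r\ge1$ with $\theta^r=0$.
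Then
\[0=(c^*\theta)^r=r\cdot\langle\theta,\beta\rangle\cdot u\times\theta^{r-1},\]
which gives $\langle\theta,\beta\rangle=0$.
As $\theta$ was arbitrary, $\beta$ is a torsion element.
\end{proof}

\subsection{Lifting through the tower}
Let $P$ be a connected finite $2$-dimensional CW complex with a base vertex.
Set
\[X=P\times\Sp^1,\qquad W=P\vee\Sp^1\subset X.\]
For a positive integer $d$, define $\rho_d\colon(X,W)\to(X,W)$ by $\rho_d(x,z)=(x,z^d)$.
The following hold for every abelian group $A$.
\begin{enumerate}
\item\label{h2} $H^2(X,W;\ZZ)\cong H^1(P;\ZZ)$, since $X/W$ is the reduced suspension of $P$.
\item\label{inj} $H^3(X,W;A)\to H^3(X;A)$ is injective.
Indeed, $P$ is a retract of $X$, so $H^2(X;A)\to H^2(W;A)=H^2(P;A)$ is onto.
\item\label{mult} $\rho_d^*$ is multiplication by $d$ on $H^3(X;A)\cong H^2(P;A)\otimes H^1(\Sp^1;\ZZ)$.
\end{enumerate}

Fix a tower as in Theorem~\ref{thm:main}, and put $N_0=1$ and $N_k=N(F_1)\cdots N(F_k)$.

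\begin{claim}\label{claim:ext}
Assume $H^1(P;\ZZ)=0$.
Then for every map $g\colon W\to E_k$, the map $g\circ\rho_{N_k}\colon W\to E_k$ extends over $X$.
\end{claim}

\begin{proof}
We use induction on $k$; the case $k=0$ is trivial.
Let $\xi$ denote the bundle $p\colon E_k\to E_{k-1}$, and let $d=N(F_k)$.
By the induction hypothesis, $p\circ g\circ\rho_{N_{k-1}}$ extends to a map $h\colon X\to E_{k-1}$.
On $W$ we have
\[h\circ\rho_d=p\circ g\circ\rho_{N_k}.\]
Thus $g\circ\rho_{N_k}$ defines a section of $\rho_d^*h^*\xi$ over $W$.
It suffices to extend this section over $X$, and we apply (B).

If $F_k=\Sp^1$, then the obstruction lies in $H^2(X,W;\ZZ)$, which is zero by \eqref{h2}.

If $F_k$ is simply connected, then by \eqref{mult} and Lemma~\ref{lem:order} the image of the obstruction in $H^3(X;\pi_2F_k)$ is
\[o(\rho_d^*h^*\xi)=\rho_d^*\,o(h^*\xi)=d\cdot o(h^*\xi)=0.\]
By \eqref{inj}, the obstruction itself is zero.
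\end{proof}

\subsection{The subgroup}
Put $G=\pi_1E$ and $N=N(F_1)\cdots N(F_n)$, and let $s$ be the number of circles among the fibers.
Let $\Gamma$ be the subgroup of $G$ generated by all $N$-th powers; it is normal.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tau,\gamma\in G$, with $\tau^m=1$ for some $m\ge1$.
Let $P$ be a circle with a disc attached by a map of degree $m$.
Then $\pi_1P=\ZZ/m$ and $H^1(P;\ZZ)=0$.
Since $\tau^m=1$, there is a based map $g\colon P\vee\Sp^1\to E$ which represents $\tau$ on the circle in $P$ and $\gamma$ on the summand $\Sp^1$.
By Claim~\ref{claim:ext}, both $\tau$ and $\gamma^N$ lie in the image of a homomorphism $\pi_1(P\times\Sp^1)=\ZZ/m\times\ZZ\to G$, so they commute.
Hence $\Gamma$ commutes with every torsion element of $G$.
In particular, $\Tor\Gamma$ lies in the center of $\Gamma$.

Next, $\pi_1E_k\to\pi_1E_{k-1}$ is onto, and its kernel is the image of $\pi_1F_k$.
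This kernel is trivial unless $F_k=\Sp^1$, and in that case it is cyclic and central.
Indeed, the pullback of the bundle along the projection of a loop in $E_k$ is a torus, and both that loop and the fiber come from loops in this torus.
So the kernels of the maps $G\to\pi_1E_k$ form a central series of $G$ with at most $s$ nontrivial factors, all cyclic.
It follows that $G$ and $\Gamma$ are nilpotent.
The image of this series in $G/\Gamma$ has cyclic factors of order dividing $N$, and therefore
\[[G:\Gamma]\le N^s.\qedhere\]
\end{proof}

\begin{rmk}
The proof shows that $\Gamma$ centralizes the torsion of the whole group $\pi_1E$.
Taking $P=\Sp^2$ in Claim~\ref{claim:ext} shows that the same $\Gamma$ also acts trivially on $\pi_2E$.
This recovers the outcome of the first induction in \cite{KPT18}.
\end{rmk}

\end{document}
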